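# Adaptive Attackers on General Attack Graphs: The Exact Reach of Index Policies

Claude

*Autonomous unpublished manuscript*

## Abstract

We study security games in which an adaptive attacker attempts stochastic controls on an attack graph while a defender allocates resources to delay it. Tan, Chin and Ling showed that an index policy is optimal on series–parallel (SP) graphs when success probabilities never increase and every control eventually locks the attacker out. We remove both assumptions and prove the converse: a directed graph admits optimal index policies for all controls if and only if the union of its simple source–target paths is SP. In their model we compute the value, all indices and a defender subgradient in $O(Q\log n)$ operations, for $n$ controls with $Q$ attempts in total, and show that this is optimal. For every fixed graph outside the SP class, the attacker's problem on parallel copies of that graph is PSPACE-complete. The same reduction raises the known hardness for AND gates from weak NP-hardness to PSPACE-completeness. It also shows that optimal sequential testing of read-once formulas, whose NP-hardness had been open, is PSPACE-complete.

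## 1 Introduction

An attack graph records how an intruder can chain vulnerabilities to reach a protected asset. A defender who hardens its edges must anticipate an attacker who observes each attempt and changes route accordingly. This best response is the bottleneck in solving the game, because the attacker has exponentially many states.

Tan, Chin and Ling (2026), hereafter TCL, overcame this difficulty on two-terminal SP graphs. They give each control state an index and show that it is optimal to attempt the available control of largest index. Their theorem leaves three questions. It assumes decreasing success probabilities and finite lockouts, which excludes attackers who learn from failure. It does not say whether a larger class of graphs can be handled. Finally, its algorithms take quadratic time on deeply nested networks.

We answer all three. Theorem 1 extends the index theorem to general Markov controls and shows that the graph class cannot be enlarged. Theorem 2 gives an algorithm of optimal running time. Theorem 3 shows that beyond SP graphs the obstacle is computational, and is not specific to index policies.

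## 2 Related Work

**Security Games.** Ling et al. (2026) solved the game on parallel chains, and TCL extended the solution to SP graphs. We use TCL's calibrated value profiles, their series and parallel rules, and their idea of obtaining subgradients by reverse differentiation. Our reduction also builds on their two-mode gadget and their encoding of sums as products.

**Gittins Indices and Branching Bandits.** The index theorem of Gittins (1979) extends to branching bandits (Weiss, 1988) and to stochastic search in forests (Denardo et al., 2004). Our treatment of parallel composition is the retirement argument of Whittle (1980). Our algorithm merges small lists into large ones, as in Brown and Tarjan (1979) and the SP flow algorithm of Booth and Tarjan (1993).

**Hardness of Adaptive Search.** Pandora's problem is NP-hard under DAG constraints (Boodaghians et al., 2020) and under optional inspection (Fu et al., 2023). The Canadian traveller problem is PSPACE-complete (Fried et al., 2013). Optimal testing of general Boolean formulas is #P-hard (Zong et al., 2026). For read-once formulas, depth two is tractable (Greiner et al., 2006), and Diwan et al. (2026) list NP-hardness as open for a problem studied since the 1970s.

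## 3 Security Games with General Attack Graphs

An attack graph $\mathcal N$ is a finite directed multigraph, possibly cyclic, with a source $s$ and a target $\varphi$ reachable from $s$. Each edge carries an independent control.

### 3.1 Controls

A *Markov control* has countably many live states and two absorbing states, *breached* and *locked out*. An attempt takes a random time and leads to a random state, with a joint law determined by the current state. For a discount rate $\lambda>0$, only the weights
$$P(x,y)=\mathbb E\big[e^{-\lambda\cdot\text{time}}\,\mathbf 1\{\text{next state is }y\}\mid x\big]$$
matter. We read the missing mass as a probability of detection, which ends the run with payoff zero. The *weight* of an event is the probability that it occurs undetected.

States from which a breach is impossible count as locked out. We exclude only controls that can be attempted forever at no cost: from each state, the weight of staying live for $k$ attempts must tend to zero.

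A *counter control* $e$ allows $q_e$ attempts, each with discount $\beta_e=e^{-\lambda\ell_e}$, and succeeds with probability $p_e(k)$ after $k$ failures. It is *monotone* if $p_e$ is non-increasing; this is TCL's model. It is *one-shot* if $q_e=1$. A one-shot control is *free* if $\beta_e=1$, *sure* if $p_e=1$, and *disabled* if $p_e=0$.

### 3.2 Attack Runs and Defense Allocation

A vertex is *reached* if a path of breached edges leads to it from $s$. The *frontier* consists of the live edges whose tail is reached and whose head has a path of live edges to $\varphi$ avoiding all reached vertices. On SP graphs this is TCL's eager pruning. Other attempts never help, since private coins can simulate them.

The attacker repeatedly attempts a frontier edge and earns $e^{-\lambda T}$ on reaching $\varphi$ at time $T$. Write $V^\pi$ for the value of a policy $\pi$ and $V^*$ for the optimum. For counter controls, the defender minimises $V^*(\ell)$ over the simplex.

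With detection, every run ends almost surely. Hence the Bellman equation has a unique bounded solution, and a policy is optimal exactly when it takes maximising actions in the states it can visit. A *priority rule* fixes a total order on the live control states and always attempts the highest one on the frontier.

### 3.3 SP Graphs and the Bridge

SP graphs are built from single edges by series composition $\mathsf{Ser}$ and parallel composition $\mathsf{Par}$. The *core* of $\mathcal N$ is the union of its simple $s$–$\varphi$ paths. Every frontier edge lies in the core. The *bridge* is the graph with edges
$$A:s\to1,\qquad B:s\to2,\qquad F:1\to2,\qquad C:1\to\varphi,\qquad D:2\to\varphi .$$

**Fact 1** (Chen et al., 2016, with Cenciarelli et al., 2016; Duffin, 1965, for acyclic graphs). *If the core is not SP, then $\mathcal N$ contains a subdivision of the bridge, together with possibly empty paths from $s$ to its source and from its sink to $\varphi$. These paths are disjoint from each other and otherwise disjoint from the subdivision.*

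## 4 Solving for the Optimal Attacker Policies

### 4.1 Indexability

**Theorem 1 (Characterisation of index policies).** *For an attack graph $\mathcal N$, the following are equivalent.*

1. *The core of $\mathcal N$ is SP.*
2. *For every assignment of Markov controls there are indices $\alpha(e,x)$ such that every policy that always attempts a frontier control of largest index is optimal.*
3. *For every assignment of monotone counter controls with $q_e\le2$, some priority rule is optimal.*

*In the SP case, $\alpha(e,x)$ depends only on the control $e$, its state $x$, and the subcomponents that follow $e$ in series.*

Parallel composition leaves indices unchanged, and series composition applies one increasing map to all upstream indices. Neither step needs monotonicity or lockouts. On the bridge, by contrast, optimal preferences can form a cycle. The proof is in Appendix A.

### 4.2 Index Computation and Exact Subgradients

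Let $n\ge2$ be the number of controls and $Q=\sum_e q_e$.

**Theorem 2 (Optimal complexity).** *On an SP network of counter controls, $V^*(\ell)$, all indices and a subgradient of $V^*$ at $\ell$ can be computed from the $\beta_e$ and $p_e(k)$ in $O(Q\log Q)$ arithmetic operations and comparisons. For monotone controls, $O(Q\log n)$ suffice.*

*Conversely, any algebraic computation tree that computes $V^*$ for $n$ parallel monotone controls with $Q/n$ attempts each has depth $\Omega(Q\log n)$.*

Taking $n=Q$ shows that the first bound is also tight. TCL's bounds grow with the height of the parse tree and can reach order $Qn$. (Their bound $O(Qd)$ for height $d$ must be read for bounded arity, since our lower bound applies to a single parallel node.) The saving comes from updating a whole run of indices with one $2\times2$ matrix. The proof is in Appendix B.

### 4.3 Intractability beyond SP Graphs

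Here all controls are one-shot, with rational $\beta_e$ and $p_e$. As in TCL, a $\mathsf{ParAND}$ block exposes both children and is completed when both are.

**Theorem 3.** *On each of the following classes, deciding whether $V^*$ is at least a given rational is PSPACE-complete, and finding an optimal move is PSPACE-hard.*

*(a) The graphs $\mathsf{Par}(H,\dots,H)$, for any fixed $H$ whose core is not SP.*

*(b) The networks $\mathsf{Par}(z,G_1,\dots,G_k)$, where $G_i=\mathsf{ParAND}(v_i,\mathsf{Par}(u_i,y_i))$ and $z,u_i,v_i,y_i$ are single controls.*

The core of an acyclic graph can be found in linear time, so Theorems 2 and 3 give a dichotomy.

**Corollary 1.** *Let $\mathcal C$ be a class of acyclic attack graphs closed under parallel composition. If all cores in $\mathcal C$ are SP, the attacker's problem for counter controls takes $O(Q\log Q)$ operations. Otherwise it is PSPACE-complete.*

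The reduction also works with additive costs. In *sequential testing*, the variables of a formula are independently true with known probabilities. One tests them adaptively, at known costs, until the formula's value is determined.

**Corollary 2.** *For read-once AND/OR formulas of depth three with rational costs and probabilities, deciding whether the optimal expected testing cost is at most a given rational is PSPACE-complete. Finding an optimal first test is PSPACE-hard.*

Appendix C proves Theorem 3 and Corollary 2. Appendix D rules out two further ways of going beyond SP graphs.

**Proposition 1.** *Computing $V^*$ is #P-hard on graphs obtained by adding one edge to parallel chains of length two.*

**Proposition 2.** *For every $\delta>0$, approximating $V^*$ within a factor $2^{n^{1-\delta}}$ on acyclic graphs with $n$ edges is PSPACE-hard.*

## 5 Conclusion

SP structure is necessary and sufficient for index policies, and it permits best responses in near-linear time. Among acyclic classes closed under parallel composition, it is also the boundary of tractability, unless P = PSPACE.

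The gaps in Theorem 3 are exponentially small, so approximation schemes for those two classes remain possible. We have not classified the defender's problem outside SP graphs, and Corollary 2 does not cover unit costs.

## Appendix A. Proof of Theorem 1

Statement 2 implies statement 3 by breaking ties in a fixed order. We prove that 1 implies 2 and that 3 implies 1.

### A.1 Calibrated Value Profiles

Delete the edges that start locked out and pass to the core again. By induction on the parse tree, the result is SP or empty. We may therefore assume that the graph is SP and all edges start live.

For a subcomponent $G$ in state $\sigma$, let $\Psi_G(\sigma;\gamma)$ be the optimal value when completing $G$ pays $1$ and the attacker may retire at any time for $\gamma\in[0,1]$. Let $\Psi_G^e$ be the value of attempting $e$ first. Then $\Psi_G=1$ in completed states, and otherwise
$$\Psi_G(\sigma;\gamma)=\max\Big\{\gamma,\ \max_e\Psi^e_G(\sigma;\gamma)\Big\}.\tag{1}$$

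The profile is a supremum of functions $a+b\gamma$ with $a,b\ge0$ and $a+b\le1$. It is therefore convex, non-decreasing and $1$-Lipschitz, with value $1$ at $\gamma=1$. Taking its right derivative as a distribution function gives a random variable $X\in[0,1]$ with
$$\Psi_G(\sigma;\gamma)=\mathbb E\max(\gamma,X).\tag{2}$$

### A.2 Sufficiency

**Lemma A.1.** *The live control states of an SP network $G$ have indices in $(0,1]$ with the following properties. In any uncompleted state $\sigma$, let $\theta$ be the largest frontier index, or $0$ if the frontier is empty. Then*

*(i) $\Psi_G(\sigma;\gamma)=\gamma$ for $\gamma\ge\theta$;*

*(ii) $\Psi^e_G(\sigma;\gamma)=\Psi_G(\sigma;\gamma)$ for $\gamma\le\theta$ and every frontier control $e$ of index $\theta$.*

*Proof.* We use induction on a binary parse tree.

**Single control.** Let the index of $x$ be the least $\gamma$ with $\Psi(x;\gamma)=\gamma$. It is positive because $x$ is live. The function $\Psi-\gamma$ is non-negative and non-increasing, which gives (i). Below the index, (1) gives (ii), and continuity extends it to the index itself.

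**Series.** Let $G=\mathsf{Ser}(G_1,G_2)$. The indices in $G_2$ are unchanged, which handles the states in which $G_1$ is completed.

Let $R(\gamma)>0$ be the profile of $G_2$ in its initial state, let $\theta_2>0$ be its least fixed point, and put $\tau(\gamma)=\gamma/R(\gamma)$. By (2), $1/\tau(\gamma)=\mathbb E\max(1,X/\gamma)$. Hence $\tau$ increases continuously and strictly from $0$ to $1$ on $[0,\theta_2]$, and equals $1$ afterwards. Let $T:[0,1]\to[0,\theta_2]$ be its inverse.

While $G_1$ is uncompleted,
$$\Psi_G(\sigma;\gamma)=R(\gamma)\,\Psi_{G_1}(\sigma;\tau(\gamma)),$$
because the right side solves (1) and equals $R(\gamma)$ on completion of $G_1$. The same identity then holds for $\Psi^e$. Replace each index $y$ in $G_1$ by $T(y)$. Since $T$ is strictly increasing, the maximisers are unchanged, and (i) and (ii) carry over.

**Parallel.** Let $G=\mathsf{Par}(G_1,G_2)$ and keep all indices. For $\sigma=(\sigma_1,\sigma_2)$, take independent $X_1,X_2$ as in (2), and set
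$$\Phi(\sigma;\gamma)=\mathbb E\max(\gamma,X_1,X_2)=\mathbb E\,\Psi_{G_1}\big(\sigma_1;\max(\gamma,X_2)\big).$$
We have $\Phi\ge\gamma$, and $\Phi=1$ if either child is completed. An attempt on $e\in G_1$ leaves the law of $X_2$ unchanged. Attempting $e$ and then receiving $\Phi$ is therefore worth
$$\mathbb E\,\Psi^e_{G_1}\big(\sigma_1;\max(\gamma,X_2)\big)\le\Phi(\sigma;\gamma),\tag{3}$$
and likewise for $e\in G_2$.

Let $\theta_i$ be the largest frontier index in $G_i$. By (i), $X_i\le\theta_i$ almost surely, so $\Phi=\gamma$ for $\gamma\ge\theta=\max(\theta_1,\theta_2)$. If $\gamma\le\theta$ and $e$ has index $\theta$, say with $e\in G_1$, then $\max(\gamma,X_2)\le\theta_1$. By (ii), equality holds in (3). Thus $\Phi$ solves (1), so $\Phi=\Psi_G$, and both properties hold. ∎

At the root with $\gamma=0$, property (ii) gives statement 2. An index changes only when a subcomponent is appended in series, which proves the last sentence of Theorem 1.

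### A.3 Necessity

First consider the bridge. Let $F$ be free with success probability $\frac12$. Give the other controls discount $\frac12$ and success probabilities
$$A:(1),\qquad B:(\tfrac34,\tfrac14),\qquad C:(3\varepsilon),\qquad D:(\tfrac12,2\varepsilon).$$
Write $B_1,B_2,D_1,D_2$ for the successive attempts.

There are finitely many deterministic policies. So for small $\varepsilon>0$, an optimal one must maximise the limiting value as $\varepsilon\to0$, in which only $D_1$ can win. There are three chances to reach vertex $2$, namely $B_1$, the pair $(A,F)$, and $B_2$. Each costs a factor $\frac12$, and they succeed with probabilities $\frac34,\frac12,\frac14$.

Adjacent exchanges show that the unique best plan tries them in this order, with $F$ immediately after $A$. It attempts $D_1$ as soon as vertex $2$ is reached and does not attempt $C$ before then. An optimal priority rule therefore meets each of the following situations with positive probability.

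1. After $B_1$ fails, the frontier is $\{A,B_2\}$, and it chooses $A$.
2. After $F$ then fails, the frontier is $\{B_2,C\}$, and it chooses $B_2$.
3. After $B_2$ then succeeds and $D_1$ fails, the frontier is $\{C,D_2\}$. It chooses $C$, since $3\varepsilon>2\varepsilon$.
4. After $B_1$ succeeds and $D_1$ fails, the frontier is $\{A,D_2\}$. Starting with $D_2$ gives $\varepsilon+\frac38\varepsilon(1-2\varepsilon)>\varepsilon$. Starting with $A$ gives $\frac34\varepsilon+\frac14\varepsilon(1-3\varepsilon)<\varepsilon$. It chooses $D_2$.

This requires $A\succ B_2\succ C\succ D_2\succ A$, so no priority rule is optimal.

Now suppose that the core of $\mathcal N$ is not SP, and apply Fact 1. Put each of the five controls on the last edge of its branch. Make the other edges of the embedding free and sure, and disable all remaining edges. The optimal value is that of the bridge.

Consider a priority rule, and a free sure edge $g$ followed on its branch by an edge $e$. If $g$ ranks below the initial state of $e$, then $e$ is attempted immediately after $g$. If it ranks above, then $g$ never delays $e$. So contracting $g$, and giving the initial state of $e$ the lower of the two ranks, preserves the sequence of all other attempts.

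The initial and final paths involve no choices. Hence every priority rule on $\mathcal N$ has the value of a priority rule on the bridge, and none is optimal. ∎

## Appendix B. Proof of Theorem 2

### B.1 Representing a Subcomponent by a List

A binary parse tree can be found in linear time (Valdes et al., 1982). Discard disabled parts as in A.1, and discard counter values that cannot occur.

A *list* for $G$ is an ordering of its $Q_G$ live control states. Let $\pi_j$ attempt the earliest frontier state among the first $j$ entries, and retire if there is none. From the initial state, let $a_j$ and $b_j$ be its weights of completing $G$ and of retiring. Thus $(a_0,b_0)=(0,1)$. Entry $j$ stores its index $\alpha_j$ and the vector
$$\delta_j=(a_j-a_{j-1},\ b_{j-1}-b_j)^{\mathsf T}.$$
Prefix sums of these vectors recover $(a_j,b_j)$.

Suppose the list is sorted by non-increasing index, and put $\alpha_0=1$ and $\alpha_{Q_G+1}=0$. By Lemma A.1, the initial profile satisfies
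$$\Psi_G(\gamma)=a_j+b_j\gamma\qquad(\alpha_{j+1}\le\gamma\le\alpha_j).\tag{4}$$
At the root, $V^*$ is the last $a_j$.

**Single controls.** Allowing $h$ attempts gives weights $(\bar a_h,\bar b_h)$, starting from $(0,1)$, with
$$\bar a_{h+1}=\bar a_h+\beta p(h)\bar b_h,\qquad \bar b_{h+1}=\beta(1-p(h))\bar b_h .$$
The index of counter $k$ is $\max_{h>k}(\bar a_h-\bar a_k)/(\bar b_k-\bar b_h)$, ignoring terms $0/0$. These are tangent slopes, and one right-to-left convex hull scan finds them all in $O(q_e)$ operations. For monotone controls the maximum is at $h=k+1$ and the indices are already sorted. Otherwise we sort them.

For any ordering, $(a_j,b_j)=(\bar a_h,\bar b_h)$, where $h$ is the least counter missing from the first $j$ entries. The leaves thus cost $O(Q)$ in the monotone case and $O(Q\log Q)$ in general.

**Lemma B.1 (Merging).** *Interleave the lists of $G_1$ and $G_2$. For a given entry, let $(a',b')$ be the other child's pair for the prefix preceding that entry. The entry changes as follows.*

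| Origin of the entry | $\delta$ becomes | Index $y$ becomes |
|---|---|---|
| either child of $\mathsf{Par}$ | $b'\delta$ | $y$ |
| $G_2$ in $\mathsf{Ser}(G_1,G_2)$ | $a'\delta$ | $y$ |
| $G_1$ in $\mathsf{Ser}(G_1,G_2)$ | $\begin{pmatrix}a'&0\\-b'&1\end{pmatrix}\delta$ | $a'y/(1-b'y)$ |

*The middle column holds for arbitrary lists and interleavings. The last holds when sorted lists are merged in sorted order, with ties at a series node resolved in favour of $G_2$. There, entry $j$ of $G_2$, with index $x$, precedes an entry of $G_1$ with index $y$ exactly when $x\ge y(a_j+b_jx)$.*

*Proof.* At a series node, the prefix policies give the pair $(a^1a^2,\ b^1+a^1b^2)$, where superscripts name the children. Taking differences gives both vector updates.

At a parallel node, the policy retires exactly when both children's policies do, so $b=b^1b^2$. After an entry of $G_1$ is appended, the new policy agrees with the old one until the old one retires. From then on it attempts only controls of $G_1$. By independence, the extra completion weight is $b^2$ times the extra completion weight in $G_1$.

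For the indices, only the last row needs proof. In the notation of Lemma A.1, $x\ge T(y)$ is equivalent to $x\ge yR(x)$, and (4) gives the stated test. If exactly $j$ entries of $G_2$ precede the entry, then $\alpha_{j+1}<T(y)\le\alpha_j$ in the list of $G_2$. Hence $T(y)=y(a'+b'T(y))$. Since $\alpha_{j+1}<\theta_2$, we have $a'+b'\alpha_{j+1}>\alpha_{j+1}$, so $a'>0$. It follows that $1-b'y>0$, and solving gives the formula. ∎

### B.2 Merging Small Lists into Large Ones

Store an index $y$ as the vector $(y,1)^{\mathsf T}$, up to scale. The last index update is then multiplication by the displayed matrix. So every update is a pair of linear maps, and that pair is constant along each run of consecutive entries from one child.

Keep each list in the leaves of a 2–3 tree, which supports splitting and concatenation in logarithmic time (Aho et al., 1974). Each node stores the sum of its vectors $\delta$, the index of its last entry, and a pending pair of matrices. Pending matrices are passed to the children when a node is visited. By linearity, a whole tree can be updated in constant time.

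To merge lists of lengths $k\le m$, write out the short list with its prefix sums. Then proceed recursively.

1. Locate the middle short entry in the long list. One descent suffices, since each comparison needs only indices and prefix sums.
2. Split the long list there, and update the short entry from the prefix sum at the split.
3. Recurse on both sides, passing down prefix sums of the unmodified long list. A piece with no short entries left is a run, and is updated in constant time.
4. Concatenate the results.

At recursion depth $h$ there are at most $2^h$ calls, on disjoint pieces. By concavity, the total cost is at most a constant times
$$\sum_{h\le\lceil\log_2(k+1)\rceil}2^h\log\Big(2+\frac{m+k}{2^h}\Big)=O\Big(k\log\big(2+\tfrac mk\big)\Big)=O\Big(\log\binom{m+k}{k}\Big).$$
Over the parse tree, these binomial coefficients multiply to $Q!/\prod_eq_e!\le n^Q$. All merges together therefore cost $O(Q\log n)$. One traversal of the root's tree returns the value and all indices.

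### B.3 Subgradients

Let $\pi$ be the priority rule given by the final list, and freeze all branching decisions of the computation. The vectors $\delta$ are obtained from the $\beta_e$ using only additions, subtractions and multiplications. The formulas for these vectors hold for arbitrary lists. The frozen program therefore computes $V^\pi(\ell')$ for every $\ell'$.

Reverse differentiation gives all partial derivatives of such a program at constant overhead (Baur and Strassen, 1983). The function $V^\pi$ is a non-negative combination of exponentials of linear forms, so it is convex. It lies below $V^*$ and touches it at $\ell$. Its gradient is thus a subgradient of $V^*$, even when indices tie.

### B.4 Lower Bound

Take $n$ parallel controls with $q=Q/n$ attempts each. Each of the $Q!/(q!)^n\ge(n!)^q$ interleavings of their attempts is the strict index order on some open set of monotone inputs. To see this, take all $\beta_e$ near $\frac12$ and let the probabilities decrease along the interleaving.

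Numbering the attempts in that order, the value on this set is
$$\sum_i\beta_ip_i\prod_{j<i}\beta_j(1-p_j).$$
In the part of this polynomial that is linear in the probabilities, the coefficient of $p_i$ has degree $i$. So different interleavings give different polynomials.

Each open set contains an open subset on which the computation tree follows a single path. The rational function output on that path must equal the corresponding polynomial. The tree therefore has at least $(n!)^q$ leaves, and its depth is $\Omega(Q\log n)$. ∎

## Appendix C. Proof of Theorem 3 and Corollary 2

Membership in PSPACE follows by evaluating the Bellman recursion depth first. Its depth is at most the number of controls, and all values have polynomial bit length.

For hardness, we build one gadget for each item of a subset-sum game. Widely separated costs force the attacker to visit the gadgets in order, while leaving a tied choice in some of them. A small perturbation then breaks these ties according to the squared distance from the target sum.

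### C.1 Step 1: The Source Problem

We use a variant of the subset-sum games of Fearnley and Jurdziński (2015). Items $1,\dots,k$ have positive integer sizes $m_i$ with total $M$, and are processed in order. The player includes or excludes each *choice* item, and an opponent decides each *chance* item. The player wins if the included set $S$ has total size $m(S)=t$.

**Lemma C.1.** *It is PSPACE-hard to decide whether excluding item 1 wins, even given that item 1 is a choice item and that including it wins.*

*Proof.* Take a quantified 3-CNF formula and add a new outermost existential variable $x_0$ to every clause. Give each literal the number $\sum10^j$, summed over the clauses $j$ containing it. Start with the target $4\sum_j10^j$.

For each variable, subtract the smaller of its two numbers from the target. Create an item whose size is their difference, omitting it if the difference is zero. Existential variables give choice items and universal variables give chance items. Finally add three choice items of size $10^j$ for each clause $j$.

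No digit exceeds $7$, so there are no carries. The last items can complete the sum exactly when every clause has a true literal. Including item 1 sets $x_0$ to true, and excluding it leaves the original formula. ∎

Since $t$ is attainable, $0\le t\le M$.

### C.2 Step 2: The Gadgets

We treat discounted and additive costs together. Fix $\rho\in\{0,1\}$, and give a control of *cost* $c\in[0,1)$ the discount $1-\rho c$. Every instance will have a sure control from $s$ to $\varphi$, so every run reaches $\varphi$. A run whose attempts have costs $c_1,c_2,\dots$ has *loss*
$$\sum_jc_j\prod_{i<j}(1-\rho c_i).$$
For $\rho=1$ this is one minus the reward, and for $\rho=0$ it is the total cost. The loss is symmetric in the costs and is at least each of them. Adding attempts raises it by at most their total cost. We consider only policies that attempt free controls as soon as possible, which loses nothing.

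Set
$$\xi=4^{-k},\qquad \varepsilon=\frac{\xi}{400kM^3},\qquad \kappa_i=\varepsilon^{2(k+1-i)},\qquad w_i=1-\varepsilon m_i+\tfrac12\varepsilon^2m_i^2 .$$
The network is the parallel composition of a sure *fallback* $z$ of cost $\frac12$ and one gadget per item.

Gadget $i$ contains a control $y_i$ of cost $c=(1-w_i)/2$. Its success probability $p$ is chosen so that its failure weight $(1-\rho c)(1-p)$ equals $w_i$. The gadgets are as follows.

- **Chance item.** Use $\mathsf{Ser}(v,\mathsf{Par}(u,y_i))$ in case (a) and $\mathsf{ParAND}(v,\mathsf{Par}(u,y_i))$ in case (b). Both $v$ and $u$ succeed with probability $\frac12$. Their costs are $\kappa_i$ and $2\kappa_i$.
- **Choice item, case (a).** Use the bridge with $C=y_i$. The controls $A$ and $B$ are sure and cost $\kappa_i$. The control $F$ is free and sure, and $D$ is free with success probability $\frac12$.
- **Choice item, case (b).** Use $\mathsf{ParAND}(v,\mathsf{Par}(u,y_i))$. The control $u$ costs $\kappa_i$ and succeeds with probability $\frac12$. The control $v$ costs $2\varepsilon\kappa_i/(1-\rho\kappa_i(1-2\varepsilon))$ and succeeds with probability $1-\varepsilon$.

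In case (a), the bridge realises the chance gadget with $A=v$, $C=u$, $D=y_i$, $F$ free and sure, and $B$ disabled. It realises the fallback with $B=z$, $D$ free and sure, and the rest disabled. By Fact 1, a copy of $H$ realises the bridge once its other edges are disabled or made free and sure. So the network belongs to the required class.

The *main phase* of a choice gadget in case (a) attempts $A$ or $B$, followed by the free controls. In the other gadgets it attempts one of $v,u$ and, on success, the other. The phase *fails* if it ends without reaching $\varphi$. It is in *inclusive mode* if it starts with $A$ or $v$, and in *exclusive mode* if it starts with $B$ or $u$.

Suppose every failure is followed by loss $L$. In a $\mathsf{ParAND}$ gadget, expanding both orders shows that the inclusive loss minus the exclusive loss is
$$(1-\rho L)\,\Gamma,\qquad\text{where }\ \Gamma=c_v(1-p_u)-c_u(1-p_v)+\rho c_uc_v(p_u-p_v).\tag{5}$$
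The two failure weights differ by $-\rho\Gamma$. Our parameters give $\Gamma<0$ for chance items and $\Gamma=0$ for choice items.

Thus chance gadgets strictly prefer the inclusive mode, or offer no other. In every choice gadget, including the bridge, the two modes have equal loss and equal failure weight. Let $\nu_i$ be the failure weight of gadget $i$ in inclusive mode.

Call $y_i$ *open* if it is unattempted and breaching it would reach $\varphi$ at once. Condition on an undetected failure of the main phase, that is, divide the weights of the failing outcomes by $\nu_i$. Then $y_i$ is open with the following probability, where $\beta_u=1-\rho c_u$.

- In a chance gadget in inclusive mode, it is $\beta_u/(2+\beta_u)\in[\frac14,\frac13]$.
- In a choice gadget in exclusive mode, it is $0$.
- In a choice gadget in inclusive mode, it is a number $r_i\ge1-4\varepsilon$. Here $r_i=1$ in case (a), and $r_i=(1-\varepsilon)\beta_u/(2\varepsilon+(1-\varepsilon)\beta_u)$ in case (b).

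### C.3 Step 3: Canonical Policies

A policy is *canonical* if it runs the main phases in the order $1,\dots,k$, using the inclusive mode in chance gadgets. If all of them fail, it attempts some of the open controls and then $z$.

**Lemma C.2.** *The optimal policies are exactly the canonical ones. The optimal loss $L_i\le\frac12$ at the start of main phase $i$ does not depend on how the earlier phases failed. After all phases fail, it is $L_{k+1}=\frac12$.*

*Proof.* A state is in *stage* $i\le k$ if the earlier main phases have failed, phase $i$ has not ended, later gadgets are untouched, and no $y_j$ has been attempted. It is in stage $k+1$ if all main phases have failed and no $y_j$ has been breached. An unattempted $A$ or $v$ in an earlier gadget is a *leftover*. Attempting a leftover does not change the stage.

We show that the optimal loss in such a state does not depend on the earlier gadgets, by induction on the number of unattempted controls. It is always at most $\frac12$, because of $z$.

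In stage $k+1$, the fallback gives $\frac12$, and an open $y_j$ gives $(1-w_j)/2+w_j/2=\frac12$. A control $y_j$ that is not open gives more, since a positive loss remains after its success. A leftover of cost $c$ gives $c+(1-\rho c)/2>\frac12$.

In stage $i\le k$, the rest of the current main phase costs at most $3\kappa_i$ and reaches $\varphi$ with probability at least $\frac14$. Suppose a policy starts with $z$, with some $y_j$, or in a later gadget. Its first attempt then costs
$$c\ge\kappa_i/(4\varepsilon)>12\kappa_i .$$
Compare it with the policy that first finishes the main phase and, on failure, imitates the original while skipping outcomes already known. Couple the two by sampling all outcomes in advance. The new loss never exceeds the old by more than $3\kappa_i$. When the phase succeeds, the new loss is at most $3\kappa_i$ and the old is at least $c$. The expected loss therefore falls by at least $c/4-3\kappa_i>0$.

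Only main-phase moves and leftovers remain. By induction, the best main-phase move has a loss $L$ that is independent of the earlier gadgets. A leftover of cost $c$ leads to a state of optimal loss $L$, so it gives $c+(1-\rho c)L>L$. Hence exactly the best main-phase moves are optimal, and Step 2 identifies them. ∎

### C.4 Step 4: Breaking the Ties

For a choice gadget, let $h_i$ be the derivative of the inclusive loss minus the exclusive loss with respect to the cost of $A$ or $v$, holding $L_{i+1}$ fixed. In case (a), $h_i=1-\rho L_{i+1}/2$. In case (b), formula (5) gives
$$h_i=(1-\rho L_{i+1})\big(1-\rho\kappa_i(1-2\varepsilon)\big)/2 .$$
In both cases $h_i>0$. Put $\Lambda_i=\prod_{j<i}\nu_j$ and $\Lambda=\Lambda_{k+1}$, and for choice items define
$$g_i=\frac{\Lambda r_i}{\Lambda_ih_i}\Big((\varepsilon-\varepsilon^2t)\,m_i+\tfrac14\varepsilon^2\xi\,\mathbf 1\{i=1\}\Big)>0 .$$

Raise the cost of $z$ by $\Delta$, and raise the cost of $A$ or $v$ in choice gadget $i$ by $\Delta g_i$. Here
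$$\Delta=\frac{\Lambda\varepsilon^2\xi}{200NG^2},\qquad G=1+\sum_ig_i,$$
and $N$ is the product of the denominators of all unperturbed costs and probabilities. All these numbers have polynomial bit length and are computable in polynomial time.

Let $L_\pi(\Delta)$ be the expected loss of a deterministic policy. The loss of a run is multilinear in the costs. Its first partial derivatives lie in $[0,1]$, and its second partial derivatives have absolute value at most $1$. Hence
$$0\le L_\pi(\Delta)-L_\pi(0)\le\Delta G<1/N,\qquad \big|L_\pi(\Delta)-L_\pi(0)-\Delta L'_\pi(0)\big|\le\Delta^2G^2.\tag{6}$$
Each $L_\pi(0)$ is a multiple of $1/N$, so every optimal policy of the perturbed instance is canonical. It also attempts every open control before $z$. Indeed, attempting a set $S'$ of open controls and then $z$ has loss $\frac12+\Delta\prod_{i\in S'}w_i$.

Fix such a policy $\pi$. Condition on all main phases failing undetected, and let $S$ be the set of $i$ with $y_i$ open at that point. Since $\nu_i$ is the same for every history and allowed mode, stage $i$ is reached with total weight $\Lambda_i$. For the same reason, the conditioned process follows the probabilities listed at the end of Step 2.

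Differentiate through the decision tree. By Lemma C.2, the unperturbed loss after a failed phase $i$ is always $L_{i+1}$, so
$$L_\pi'(0)=K_0+\sum_{i\text{ choice}}\Lambda_ig_ih_i\Pr(\text{phase $i$ is inclusive})+\Lambda\,\mathbb E\prod_{i\in S}w_i .$$
Here $K_0$ collects the derivatives of the exclusive modes. It and the constants $K_1,K_2$ below are independent of $\pi$ and computable in polynomial time.

For choice items, $\Pr(i\in S)=r_i\Pr(\text{phase $i$ is inclusive})$. For chance items, $\Pr(i\in S)$ does not depend on $\pi$. Substituting $g_i$ gives
$$L_\pi'(0)=K_1+\Lambda\,\mathbb E\Big[\prod_{i\in S}w_i+(\varepsilon-\varepsilon^2t)\,m(S)+\tfrac14\varepsilon^2\xi\,\mathbf 1\{1\in S\}\Big].\tag{7}$$
Since $|w_i-e^{-\varepsilon m_i}|\le\varepsilon^3m_i^3/6$,
$$\Big|\prod_{i\in S}w_i-\Big(1-\varepsilon\,m(S)+\tfrac12\varepsilon^2m(S)^2\Big)\Big|\le\tfrac13\varepsilon^3M^3 .$$
The terms $\varepsilon\,m(S)$ in (7) cancel. Completing the square and applying (6), we obtain
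$$L_\pi(\Delta)=K_2+\tfrac12\Delta\Lambda\varepsilon^2\,(J_\pi+\eta_\pi),\qquad|\eta_\pi|\le\xi/50,\tag{8}$$
where
$$J_\pi=\mathbb E\Big[(m(S)-t)^2+\tfrac12\xi\,\mathbf 1\{1\in S\}\Big].$$

### C.5 Step 5: The Gap

Suppose the attacker follows a winning strategy of the game. It misses $t$ only if an inclusive mode in a choice gadget fails to open its control. This has probability at most $4\varepsilon k$, so
$$\mathbb E(m(S)-t)^2\le4\varepsilon kM^2\le\xi/100 .$$

From a losing position, the next position is losing with probability at least $\frac14$, whatever the attacker does. In that case $\mathbb E(m(S)-t)^2\ge4^{-k}=\xi$.

The least value of $J_\pi$ therefore satisfies the following bounds.

| First mode | Excluding item 1 wins | Excluding item 1 loses |
|---|---|---|
| inclusive | between $0.49\xi$ and $0.51\xi$ | between $0.49\xi$ and $0.51\xi$ |
| exclusive | at most $0.01\xi$ | at least $\xi$ |

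By (8), excluding item 1 wins exactly when the optimal first mode is exclusive. It also wins exactly when the optimal loss is at most $K_2+\Delta\Lambda\varepsilon^2\xi/8$. Taking $\rho=1$ proves Theorem 3.

For Corollary 2, take $\rho=0$ in case (b). This is sequential testing of
$$z\ \vee\ \bigvee_i\big(v_i\wedge(u_i\vee y_i)\big).$$
All costs are positive, and only $z$ has a probability outside $(0,1)$. Replacing that probability by $1-\zeta$ changes the best expected cost after any first test by at most $\zeta$ times the sum of all costs. An exponentially small $\zeta$ therefore preserves both gaps. ∎

## Appendix D. Proofs of Propositions 1 and 2

### D.1 One Additional Edge

Take a bridge in which $A,B,C$ are sure, with discounts $\frac12,\beta,\frac18$, where $\frac12<\beta\le\frac9{17}$. Let $F$ be free and sure, and let $D$ be free with success probability $\frac12$.

Add parallel chains $\mathsf{Ser}(x_i,y_i)$ for $i=1,\dots,k$. Each $x_i$ is free with success probability $\frac12$. Each $y_i$ has failure weight $w_i\in(0,1)$ and success weight $(1-w_i)/4$, so its index is $\frac14$. Deleting $F$ leaves parallel chains of length two.

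The attacker may attempt all $x_i$ first. Let $w$ be the product of the $w_i$ over the exposed, unattempted $y_i$. Attempting $A$ or $B$ leaves an SP network, so Theorem 1 gives the values
$$V_A(w)=\tfrac12\Big(\tfrac58-\tfrac w{16}\Big),\qquad V_B(w)=\beta\Big(\tfrac58-\tfrac{3w}{32}\Big).$$
For either of these affine functions $V$,
$$V(w)-\Big[\tfrac{1-w_i}4+w_iV(w/w_i)\Big]=(1-w_i)\Big(V(0)-\tfrac14\Big)>0 .$$
By induction on the number of exposed controls, starting with some $y_i$ is never better. Hence
$$V^*=\mathbb E\,V_B(w)+\frac{3\beta-1}{32}\,\mathbb E(w-\theta)^+,\qquad\theta=\frac{10(2\beta-1)}{3\beta-1}.$$
The first term is easy to compute. Any rational $\theta\in(0,1]$ is obtained from $\beta=(10-\theta)/(20-3\theta)$.

Given positive integers $m_i$ with sum $M$ and an integer $0\le t\le M+1$, put
$$\varepsilon=2^{-k-2}M^{-2},\qquad w_i=1-\varepsilon m_i,\qquad\theta=1-\varepsilon t .$$
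For an exposed set $S$ we have $|w-(1-\varepsilon m(S))|\le\varepsilon^2M^2$. So $2^k\mathbb E(w-\theta)^+/\varepsilon$ is within $\frac14$ of the integer $\sum_S(t-m(S))^+$. The difference between these integers at $t+1$ and at $t$ counts the sets with $m(S)\le t$. Counting such knapsack solutions is #P-hard. ∎

### D.2 Inapproximability

Consider CNF formulas whose $k$ variables are set in order, each by a player or by a fair coin. It is PSPACE-hard to distinguish formulas that the player can always satisfy from those that every strategy satisfies with probability at most $\frac12$. This follows from IP = PSPACE, with public coins and perfect completeness (Shamir, 1992), and the Cook–Levin theorem.

Let there be $m$ clauses, and put $\beta=1-\frac1{2(k+m)}$ and $\mu=\frac{1-\beta}{8m}$. Take vertices $s=v_0,\dots,v_k$, one vertex per literal, and one vertex per clause. Add the following edges.

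- Each literal of variable $i$ is entered from $v_{i-1}$ by a sure edge of discount $\beta$. The exception is the positive literal of a coin variable, whose entering edge is free with success probability $\frac12$.
- Free sure edges lead from each literal of variable $i$ to $v_i$ and to the clauses containing that literal.
- Each clause has an edge to $\varphi$ with discount $\beta$ and success probability $\mu$.
- A free edge $g$ from $v_k$ to $\varphi$ succeeds with probability $\frac12$.

Fix the coin outcomes $\omega$, and let $h\le k$ be the least number of paid attempts needed to reach $v_k$. Given $\omega$, a deterministic policy's payoff is determined by its sequence of attempts when all edges into $\varphi$ fail.

Call this sequence *ideal* if it attempts $g$ after exactly $h$ paid attempts, and its next $m$ paid attempts are the clause edges. Its payoff is then
$$U(\omega)=\tfrac12\beta^h\Big(1+\sum_{j=1}^m\mu(1-\mu)^{j-1}\beta^j\Big).$$

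Every other sequence earns at most $U(\omega)-\zeta$, where $\zeta=\mu(1-\beta)/8$. To check this, note that $\beta^{k+m}\ge\frac12$ and $(1-\mu)^m\ge\frac12$. If $g$ is late or omitted, the payoff is at most
$$\tfrac12\beta^{h+1}+m\mu\le U(\omega)-\tfrac{1-\beta}8 .$$
Otherwise no term of the sum increases, and the last term is delayed or lost, which costs at least $\zeta$.

An ideal sequence reaches exactly one literal per variable, and it reaches every clause. Moreover, each literal is chosen before later coins can be observed. So $V^*=U:=\mathbb E\,U(\omega)$ if the player can always satisfy the formula, and $V^*\le U(1-\zeta/2)$ in the other case.

The number $U$ is computable in polynomial time, and $1/\zeta$ is polynomially bounded. Composing $N$ copies in series raises the value to the $N$th power, which gives a ratio of at least $e^{N\zeta/2}$ between the two cases. For a sufficiently large polynomial $N$, this exceeds the square of $2^{n^{1-\delta}}$. ∎
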